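# Quantum Surface of Section Method at a Single Energy: Levels, Eigenstates and Evolution up to the Heisenberg Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prosen's exact unitary quantum Poincaré mapping (QPM) quantizes a bound system through its fixed points, so the spectrum is obtained from a whole family of mappings labelled by energy. We prove that, as $\hbar\to0$, *one* typical member of the family resolves the system around its energy more finely than the mean level spacing. For smooth Schrödinger operators with arbitrary classical dynamics, the part of the QPM with small eigenphases is determined by the nearest levels and by the quantized rate at which classical orbits cross the surface of section (SOS). For ergodic systems it follows that (i) the small eigenphases give the nearby levels, with none missing and none spurious, so that their local statistics coincide, (ii) the corresponding spectral subspaces are spanned by the SOS states of the true eigenfunctions, and (iii) on these states $n$ iterations of the QPM reproduce the Schrödinger evolution over $n$ mean return times, up to any multiple of the Heisenberg time. For more than two freedoms the wavenumbers are cut off very close to thresholds, which leaves the quantization condition exact.

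## 1 Introduction

Following the semiclassical work of Bogomolny [2] and of Doron and Smilansky [3], Prosen [1] constructed an exactly unitary quantum Poincaré mapping (QPM) $\mathcal T(E)=e^{i\Theta(E)}$. It acts on functions over a configurational surface of section (CSOS), and the energy levels are the values of $E$ at which it has a fixed point. Rigorous reductions of a related kind were later obtained near a closed orbit [4] and for open hyperbolic systems [5].

These quantization conditions give a meaning to the eigenvalue $1$ only. Each level has to be found by a search in $E$, and at a typical energy the condition says merely that $E$ is not a level. Prosen interprets the powers $\mathcal T(E)^n$ as a time evolution, but does not identify them with the Schrödinger evolution over a definite time.

More has long been expected. Doron and Smilansky [3] and Leyvraz, Méndez and Seligman [6] argued heuristically that in a chaotic system all eigenphases move with the same velocity, set by the mean return time. Eigenphase fluctuations should then carry over to the levels. Equidistribution theorems for eigenphases, such as [7], do not reach the scale of the mean spacing. The closest rigorous results that we know concern other operators:

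- Berkolaiko and Winn [8] proved the equality of spacing statistics for quantum graphs in the limit of equal bond lengths.
- Barnett and Hassell [9] obtained many levels of a star-shaped billiard, with error bounds, from one Neumann-to-Dirichlet operator. They use a special weight for which all the velocities at zero are exactly known.
- Rudnick, Wigman and Yesha [10] showed that in an ergodic planar billiard a Robin condition shifts almost all Neumann levels by the same amount. Read as a statement about the Dirichlet-to-Neumann operator, this is an analogue of our result (i).

The first purpose of this paper is to replace the fixed point condition by an operator relation which holds at one energy and needs no assumption on the dynamics. Informally, it reads
$$\Theta(E)\simeq \hbar^{-1}\,\hat\nu^{-1/2}(E-H)\,\hat\nu^{-1/2}$$
on the scale of the mean level spacing. Here $\hat\nu$ quantizes the long-time rate of upward crossings of the CSOS. The precise statement is Theorem 1.

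The second purpose is to apply this to ergodic systems, where $1/\hat\nu$ is the mean return time. Theorem 2 recovers the levels, the eigenstates and the time evolution from a single QPM. It reaches iteration numbers of order $\hbar^{1-f}$ for $f$ freedoms, far beyond the Ehrenfest time. To our knowledge both theorems are new.

Several tools are borrowed. The pole expansion of Section 2 is of the kind used in $R$-matrix theory [11]. Section 3 uses the commutator method for Cauchy data of Christianson, Toth and Zelditch [12] and the time averaging of quantum ergodicity [13]. Related estimates near grazing are due to Galkowski [14]. Inequality (20) is a matrix form of Kolmogorov's weak-type estimate, similar to those used in localization theory [15].

## 2 The unitary QPM and its pole expansion

We set $2m=1$ and study $H=-\hbar^2\nabla^2+V$, with smooth $V\ge1$ and $f\ge2$ freedoms, in either of two situations.

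(a) The configuration space $\mathcal C$ is $\mathbb R^f$, with points $q=(x,y)$, and the CSOS is $\mathcal S=\{y=0\}$. For some $\alpha>0$ we have $V\ge c(1+|q|)^\alpha$, while $V$ and each of its derivatives are $O((1+|q|)^\alpha)$.

(b) $\mathcal C$ is a compact Riemannian manifold without boundary, and $\mathcal S$ is a smooth closed hypersurface which cuts it in two. Here $y$ is the signed distance from $\mathcal S$, and the square root of the Jacobian of normal coordinates is absorbed in the wavefunction.

The two sides are $\mathcal C_\sigma$, with $\sigma=\uparrow,\downarrow=+1,-1$. In a collar $|y|\le d$,
$$H=-\hbar^2\partial_y^2+H'(y),\tag{1}$$
where $H'(y)$ is self-adjoint on $\mathcal L=L^2(\mathcal S)$. The operator $H'=H'(0)$ has SOS eigenmodes $e_n$ and thresholds $E'_n$. The levels and orthonormal eigenfunctions of $H$ are $E_j$ and $u_j$. We fix a cutoff $\chi(y)$, supported in $|y|<d$ and equal to $1$ for $|y|\le d/2$.

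The energy $E$ ranges over a compact interval $I$, which lies in the interior of a compact interval $I'\subset(1,\infty)$. We omit the finitely many $E$ that are levels of $H$ or Dirichlet levels of one side. Throughout, $\hbar$ is small and constants are independent of $\hbar$ and $E$. Scalar products are antilinear in the first factor. The trace and Hilbert–Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$.

We use the standard semiclassical calculus [16], including the elliptic estimates
$$\|(H'(y)-H')H'^{-1}\|\le C|y|,\qquad \|H'u\|_{\rm collar}\le C\|Hu\|,\tag{2}$$
and the Weyl bounds
$$\#\{E_j\le{\rm const}\}=O(\hbar^{-f}),\qquad \#\{E'_n\le{\rm const}\}=O(\hbar^{1-f}).\tag{3}$$

### 2.1 Reactance operators

We first recall the construction of [1]. Put
$$\gamma_0u=u|_{y=0},\qquad \gamma_1u=-i\hbar\partial_yu|_{y=0},\qquad \Lambda=H'^{1/2}.$$
Let $q_\sigma$ be the energy form of $H$ on $\mathcal C_\sigma$ whose boundary term in Green's formula contains $\partial_y$. In case (b) it differs from the usual form by an $O(\hbar^2)$ surface term, and the two forms are comparable. The trace inequalities are
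$$\begin{gathered}\hbar\|\Lambda^{1/2}\gamma_0u\|^2\le Cq_\sigma[u],\qquad
q_\sigma[\chi e^{-\Lambda|y|/\hbar}\varphi]\le C\hbar\|\Lambda^{1/2}\varphi\|^2,\\
\hbar\|\Lambda^{-1/2}\gamma_1u\|^2\le C\|Hu\|^2 .\end{gathered}\tag{4}$$
The first follows by integrating $\partial_y(\chi\langle u,\Lambda u\rangle)$, and the second by direct integration. The third follows from Green's formula applied to $u$ and $\chi e^{-\Lambda|y|/\hbar}\varphi$.

For $\zeta=0$ or $\zeta=E$, let $\Phi_\sigma$ solve $(H-\zeta)\Phi_\sigma=0$ in $\mathcal C_\sigma$ with $\gamma_0\Phi_\sigma=\varphi$. Set $A_\sigma(\zeta)\varphi=\sigma\hbar\partial_y\Phi_\sigma|_{y=0}$. This defines a Hermitian form on the domain of $\Lambda^{1/2}$. Since $-\hbar\langle\varphi,A_\sigma(0)\varphi\rangle$ is the least energy of an extension of $\varphi$, (4) gives
$$c\Lambda\le-A_\sigma(0)\le C\Lambda .\tag{5}$$

The wavenumber operator $\mathcal K$ is diagonal in the SOS eigenmodes, with entries
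$$k_n=\max(|E-E_n'|,\varepsilon)^{1/2},\qquad\varepsilon=\hbar^{7/6}.\tag{6}$$
It satisfies $c\varepsilon^{1/2}\Lambda\le\mathcal K\le C\Lambda$. Using the same $\mathcal K$ for both values of $\zeta$, define
$$R_\sigma=\mathcal K^{-1/2}A_\sigma\mathcal K^{-1/2},\qquad
\mathcal T_\sigma=\frac{1+iR_\sigma}{1-iR_\sigma},\qquad
\mathcal T=\mathcal T_\downarrow\mathcal T_\uparrow .\tag{7}$$
The $R_\sigma$ are bounded and self-adjoint. The QPM is the unitary operator $\mathcal T(E)=e^{i\Theta}$, with $-\pi<\Theta\le\pi$.

Prosen's definition is (6)–(7) with $\varepsilon=0$. For $f=2$, (3) shows that the two operators are *identical* outside a set of energies of measure $O(\hbar^{1/6})$. Everything below therefore holds for his operator once this set is removed from $I$.

For any $f$, the quantization condition is unaffected by $\varepsilon$, since
$$1-\mathcal T=-2i(1-iR_\downarrow)^{-1}R\,(1-iR_\uparrow)^{-1},\qquad R=R_\uparrow+R_\downarrow,\tag{8}$$
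and a null vector of $R$ means that the two solutions $\Phi_\sigma$ join to an eigenfunction.

By (5), $R(0)$ is invertible. The difference $R(E)-R(0)$ is compact, because Green's formula expresses it through the $L^2$ product of two extensions, and the form domain embeds compactly in $L^2$. As $E$ is not a level, $1-\mathcal T(\zeta)$ is thus invertible for both values of $\zeta$.

The upward and downward SOS states of a wavefunction are given by
$$\Gamma_\sigma=2^{-1/2}\big(\mathcal K^{1/2}\gamma_0+\sigma\mathcal K^{-1/2}\gamma_1\big).\tag{9}$$
One has $\Gamma_{\pm\sigma}\Phi_\sigma=2^{-1/2}(1\mp iR_\sigma)\mathcal K^{1/2}\varphi$. Hence $\Gamma_\sigma\Phi_\sigma$ can be prescribed freely, and $\Gamma_{-\sigma}\Phi_\sigma=\mathcal T_\sigma\Gamma_\sigma\Phi_\sigma$.

We write $\Gamma_E=\Gamma_\uparrow$ and $\psi_j=\Gamma_Eu_j$. The vector $\Gamma_{E_j}u_j$ is a fixed point of the QPM at energy $E_j$.

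### 2.2 Exact pole expansion

We now express the bounded self-adjoint operator
$$M=-i(1+\mathcal T)(1-\mathcal T)^{-1},\qquad M(E)=\cot(\Theta/2),$$
through the levels. Green's formula on one side reads
$$\begin{aligned}\langle\Psi,H\Phi\rangle_\sigma-\langle H\Psi,\Phi\rangle_\sigma
&=i\sigma\hbar\big(\langle\gamma_0\Psi,\gamma_1\Phi\rangle+\langle\gamma_1\Psi,\gamma_0\Phi\rangle\big)\\
&=i\sigma\hbar\big(\langle\Gamma_\uparrow\Psi,\Gamma_\uparrow\Phi\rangle-\langle\Gamma_\downarrow\Psi,\Gamma_\downarrow\Phi\rangle\big).\end{aligned}\tag{10}$$

Given $w\in\mathcal L$, put $\psi=(1-\mathcal T(\zeta))^{-1}w=\frac12(1+iM(\zeta))w$. Let $\Phi^\zeta_w$ be the pair of solutions with $\Gamma_\uparrow\Phi_\uparrow=\psi$ and $\Gamma_\downarrow\Phi_\downarrow=\mathcal T_\uparrow\psi$. Its downward state is the same on both sides. Its upward state is $\psi$ above the CSOS and $\psi-w$ below it.

Summing (10) over the two sides gives
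$$(\zeta-E_j)\langle u_j,\Phi_w^\zeta\rangle=i\hbar\langle\psi_j,w\rangle .$$
With $\psi'=\frac12(1+iM(0))w'$ and $\psi=\frac12(1+iM(E))w$, it also gives
$$E\langle\Phi^0_{w'},\Phi^E_w\rangle=i\hbar\big(\langle\psi',\psi\rangle-\langle\psi'-w',\psi-w\rangle\big)=-\frac\hbar2\langle w',(M(E)-M(0))w\rangle .$$
Expanding the left side in the basis $u_j$, we obtain the weakly convergent series
$$\cot\frac{\Theta}2=M(0)+2\hbar\sum_j\psi_j\psi_j^*\Big(\frac1{E-E_j}+\frac1{E_j}\Big).\tag{11}$$

### 2.3 Removal of distant levels

The eigenphases of interest are of order $\hbar^{f-1}$. Terms in (11) of norm $o(\hbar^{1-f})$ are therefore harmless.

At $\zeta=0$ we have $c\le-R_\sigma\le C\varepsilon^{-1/2}$, and (8) gives
$$M(0)=R^{-1}+i(R_\downarrow R^{-1}-R^{-1}R_\downarrow)-(R_\uparrow^{-1}+R_\downarrow^{-1})^{-1}.$$
Thus $\|M(0)\|\le C\varepsilon^{-1/2}$. From (4) we also have $\hbar\|\Gamma_EH^{-1}\|^2\le C\varepsilon^{-1/2}$.

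Cover $I$ by consecutive cells $J$ of length $s=\hbar^{2/5}$. Let $\lambda_J$ be the centre of $J$, and $J^*$ the concentric interval of length $3s$. For $E\in J$, the levels outside $J^*$ contribute to (11) the operator
$$2\hbar\,(\Gamma_EH^{-1})\,\frac{EH}{E-H}\,1_{H\notin J^*}\,(\Gamma_EH^{-1})^* .$$
Its norm is at most $C\varepsilon^{-1/2}/s=C\hbar^{-59/60}$. The remaining terms with $1/E_j$ contribute $O(\varepsilon^{-1/2})$ in the same way. Hence
$$\cot\frac\Theta2=2\hbar\sum_{E_j\in J^*}\frac{\psi_j\psi_j^*}{E-E_j}+O(\hbar^{-59/60}),\qquad E\in J.\tag{12}$$
The error is $o(\hbar^{1-f})$ for every $f\ge2$.

## 3 Phase space description of SOS states

To use (12) we need the scalar products of the SOS states of neighbouring levels. We find them in three steps: (i) grazing and closed channels are shown to carry little weight, (ii) the open channels are related to an interior observable, and (iii) this observable is averaged in time.

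### 3.1 Grazing and closed channels

Fix $0<\eta<1$ and a smooth function $0\le b\le1$, equal to $0$ on $(-\infty,\eta]$ and to $1$ on $[2\eta,\infty)$. Constants that depend on $\eta$ are written $C_\eta$. With $k=|\lambda-H'|^{1/2}$, put
$$\Gamma^b(\lambda)=2^{-1/2}b(\lambda-H')\big(k^{1/2}\gamma_0+k^{-1/2}\gamma_1\big),\qquad\Gamma^b_J=\Gamma^b(\lambda_J).$$

The difference $\Gamma_E-\Gamma^b_J$ has the form $2^{-1/2}(\alpha_0\gamma_0+\alpha_1\gamma_1)$, with $\alpha_i$ diagonal in the modes. Let $d_i$ be diagonal with entries $\sup_{E\in J^*}|\alpha_i(n)|$, and set $Y_Ju=(d_0\gamma_0u,d_1\gamma_1u)$. Then $Y_J$ does not depend on $E$, and
$$\Gamma_E=\Gamma_J^b+O_EY_J,\qquad\|O_E\|\le1,\qquad E\in J^*.\tag{13}$$
We shall show that
$$\begin{aligned}\limsup_{\hbar\to0}\hbar^f\sum_J\sum_{E_j\in J^*}\|Y_Ju_j\|^2&\le C\eta,\\
\limsup_{\hbar\to0}\hbar^f\sum_J\sum_{E_j\in J^*}\|\Gamma_J^bu_j\|^2&\le C.\end{aligned}\tag{14}$$

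Consider first a mode with bounded $E'_n$, and let $\hbar^{2/3}\le r\le C$. Let $u$ be a normalized combination of eigenfunctions with $|E_j-E'_n|\le r$, and put $\phi(y)=\langle e_n,u(\cdot,y)\rangle$. Take $\ell=\hbar r^{-1/2}$, so that $\ell\le r$. On $(0,\ell)$, equations (1) and (2) give $\|\hbar^2\phi''\|\le r+C\ell\le Cr$. The Sobolev inequality on this interval yields
$$|\phi(0)|^2+\ell^2|\phi'(0)|^2\le C\big(\ell^{-1}\|\phi\|^2+\ell^3\|\phi''\|^2\big)\le C/\ell .$$
Taking the supremum over $u$, we find
$$\sum_{|E_j-E_n'|\le r}|\langle e_n,\gamma_iu_j\rangle|^2\le C\,r^{\,i+1/2}/\hbar,\qquad i=0,1.\tag{15}$$

Now sort the pairs $(j,n)$ by $t=E_j-E'_n$. Each level lies in a bounded number of the intervals $J^*$, and $|E-E_j|\le3s$ there. By (15), the contributions of one mode to the first double sum in (14) are bounded as follows.

| Range of $t$ | $d_0(n)^2$ | $d_1(n)^2$ | Contribution |
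|---|---|---|---|
| $\lvert t\rvert\le10s$ | $Cs^{1/2}$ | $\varepsilon^{-1/2}$ | $C(s+\varepsilon^{-1/2}s^{3/2})/\hbar$ |
| $r/2<\lvert t\rvert\le r$, within $10s<\lvert t\rvert\le3\eta$ | $Cr^{1/2}$ | $Cr^{-1/2}$ | $Cr/\hbar$ |
| $t>3\eta$ | $C_\eta s^2$ | $C_\eta s^2$ | $C_\eta s^2/\hbar$ |

Here $\varepsilon^{-1/2}s^{3/2}=\hbar^{1/60}$. Summing over dyadic $r$ and over the $O(\hbar^{1-f})$ modes concerned gives $(C\eta+o(1))\hbar^{-f}$.

The closed channels $t<-3\eta$ remain. For a given $j$, let $\Pi_c$ project on them, and put $Q=(H'-E_j)^{1/2}\ge\sqrt{3\eta}$ on its range. There $d_0^2\le CQ$ and $d_1^2\le CQ^{-1}$. By (1) and (2), the function $v=\chi\Pi_cu_j$ satisfies
$$-\hbar^2v''+Q^2v=yF(y),\qquad\int\|F(y)\|^2dy\le C .$$
The Green function of this equation is $e^{-Q|y|/\hbar}/(2\hbar Q)$. The Cauchy–Schwarz inequality therefore gives
$$\|Q^{1/2}v(0)\|^2+\|Q^{-1/2}\hbar v'(0)\|^2\le C_\eta\hbar^{-2}\int y^2e^{-2\sqrt{3\eta}|y|/\hbar}dy\le C_\eta\hbar .$$
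Summed over $j$, this is $o(\hbar^{-f})$, and the first bound in (14) is proved.

The operator $\Gamma_J^b$ involves only pairs with $t\ge\eta/2$. The middle row of the table, summed over dyadic $r\le C$, then proves the second bound.

### 3.2 Open channels

Let $1_\uparrow$ be the indicator function of $\mathcal C_\uparrow$. We shall construct a smooth compactly supported symbol $c$, depending only on $b$, such that $X=1_\uparrow{\rm Op}(c)$ satisfies
$$\|\Pi(\Gamma_J^{b*}\Gamma_J^b-X)\Pi\|\le C_\eta(\delta+s),\qquad\|\Gamma_J^b\Pi\|\le C_\eta .\tag{16}$$
Here $\Pi$ is the spectral projector on $|H-\lambda|\le\delta\hbar$, for any $\delta\le1$ and $|\lambda-\lambda_J|\le2s$.

Let $\beta_0,\beta_1$ be smooth real functions of $\lambda-H'$ which vanish for $\lambda-H'\le\eta/4$. They are pseudodifferential operators on $\mathcal S$. Put
$$B_\lambda=\chi(y)(\beta_0-i\hbar\beta_1\partial_y).$$
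By (1),
$$\begin{aligned}\gamma_0B_\lambda u&=\beta_0\gamma_0u+\beta_1\gamma_1u,\\
\gamma_1B_\lambda u&=\beta_0\gamma_1u+\beta_1(\lambda-H')\gamma_0u+\beta_1\gamma_0(H-\lambda)u .\end{aligned}$$

Apply (10) on $\mathcal C_\uparrow$ to $v$ and $B_\lambda u$, where $u,v$ are unit vectors in the range of $\Pi$. On this range $\|H-\lambda\|\le\delta\hbar$, $\|B_\lambda\|\le C_\eta$ and $\|\gamma_0\|^2\le C/\hbar$. After division by $i\hbar$ we get
$$\begin{aligned}&\langle\gamma_0v,\beta_0\gamma_1u\rangle+\langle\gamma_1v,\beta_0\gamma_0u\rangle+\langle\gamma_0v,\beta_1(\lambda-H')\gamma_0u\rangle+\langle\gamma_1v,\beta_1\gamma_1u\rangle\\
&\qquad=\langle v,1_\uparrow(i\hbar)^{-1}[H,B_\lambda]u\rangle+O_\eta(\delta)\\
&\qquad=\langle v,1_\uparrow{\rm Op}(c_\lambda)u\rangle+O_\eta(\delta+\hbar).\end{aligned}\tag{17}$$
The symbol here is $c_\lambda=-\chi_0(H_c)\dot B_\lambda$. We write $H_c$ for the classical Hamiltonian, $\chi_0$ for a smooth cutoff equal to $1$ on $I'$, and $\dot B_\lambda$ for the derivative of the principal symbol along the classical flow.

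We use (17) twice. First take $\beta_0=0$, $\beta_1\ge0$ equal to $1$ for $\lambda-H'\ge\eta/2$, and $v=u$. Both remaining terms on the left are non-negative. So the components of $\gamma_0u$ and $\gamma_1u$ in the modes $\lambda-E_n'\ge\eta/2$ have norm at most $C_\eta$. Consequently
$$\|\Gamma_J^b\Pi\|\le C_\eta,\qquad \|(\Gamma_J^b-\Gamma^b(\lambda))\Pi\|\le C_\eta s .$$

Next take $\beta_0=b^2/2$ and $\beta_1=b^2/(2k)$. The left side of (17) is then exactly $\langle\Gamma^b(\lambda)v,\Gamma^b(\lambda)u\rangle$. Define $c(z)=c_{H_c(z)}(z)$ at each phase space point $z$. The difference $c_\lambda-c$ is a smooth multiple of $H_c-\lambda$, so ${\rm Op}(c_\lambda-c)\Pi=O_\eta(\hbar)$. This proves (16).

### 3.3 The crossing rate

Let $\Omega=H_c^{-1}(I')$. The upward flux of Liouville measure through the CSOS is $dx\,dp_x\,dE$, which is finite on $\Omega$. Almost no orbit is ever tangent to the CSOS. By the ergodic theorem, the *crossing rate*
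$$\nu(z)=\lim_{T\to\infty}\frac1T\,\#\{\text{upward crossings of the orbit of }z\text{ up to time }T\}$$
exists almost everywhere and belongs to $L^1(\Omega)$.

Let $\nu_b$ be the same rate with each crossing weighted by $b(p_y^2)^2$. The norm $\|\nu-\nu_b\|_{L^1}$ is at most the flux through $0<p_y^2<2\eta$. It therefore tends to zero with $\eta$.

On the CSOS, and for $\lambda=H_c$, the symbol of $B_\lambda$ equals $b(p_y^2)^2$ for $p_y>0$ and vanishes for $p_y<0$. The integral of $1_\uparrow c$ over one excursion into $\mathcal C_\uparrow$ is thus the weight of the crossing that began it. Hence the time averages of $1_\uparrow c$ converge to $\nu_b$ in $L^1(\Omega)$.

In a mixed system $\nu$ is not smooth, so we must say how it is quantized. Let $P'=1_{I'}(H)$ and
$$[\![A]\!]=\limsup_{\hbar\to0}\hbar^f\|P'AP'\|_1 .$$
We say that $A$ *represents* $a\in L^1(\Omega)$ if there are $a_m\in C_c^\infty$ with $a_m\to a$ in $L^1(\Omega)$ and $[\![A-{\rm Op}(a_m)]\!]\to0$. This relation is linear and has three further properties.

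(i) If $A$ represents $a$, then
$$[\![A]\!]\le C\|a\|_{L^1(\Omega)}.\tag{18}$$
It suffices to treat smooth $a$. Factor it as $a'a''$, with smooth compactly supported factors satisfying $|a'|^2,|a''|^2\le|a|+\kappa$. Apply to each factor the local Weyl law
$$\limsup_{\hbar\to0}\hbar^f\|{\rm Op}(a')P'\|_2^2\le C\int_\Omega|a'|^2,$$
and let $\kappa\to0$.

(ii) The average $A_T=T^{-1}\int_0^Te^{itH/\hbar}Ae^{-itH/\hbar}dt$ represents the classical average $a_T$. This follows from Egorov's theorem for the $a_m$, since averaging increases neither $[\![\cdot]\!]$ nor the $L^1$ norm.

(iii) $X$ represents $1_\uparrow c$. Indeed, smoothing $1_\uparrow$ changes it only in a thin layer. By the local Weyl law and the Cauchy–Schwarz inequality, the effect on $[\![\cdot]\!]$ vanishes with the thickness of the layer.

From now on $\hat\nu$ is any non-negative bounded operator that represents $\nu$. The coherent state (Husimi) quantization
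$$\hat\nu=(2\pi\hbar)^{-f}\int_\Omega\nu(z)\,|z\rangle\langle z|\,dz$$
is one choice. Its trace norm is bounded by $C\hbar^{-f}$ times the $L^1$ norm of the symbol, and on smooth symbols it agrees with ${\rm Op}$ up to $o(1)$ in norm.

For $L>0$, let $P$ be the spectral projector on the window $|H-E|\le L\hbar^f$. We can now prove that, for each fixed $L$,
$$\int_I\|P(\Gamma_E^*\Gamma_E-\hat\nu)P\|_1\,dE\longrightarrow0 .\tag{19}$$

A given level lies in the window for a set of $E$ of length at most $2L\hbar^f$. It follows that
$$\int_I{\rm rank}\,P\,dE\le CL,\qquad\int_I\|PAP\|_1dE\le2L\hbar^f\|P'AP'\|_1 .$$
For the second bound, write $P'AP'$ as a product of two Hilbert–Schmidt operators. For the same reason, (14) bounds the integrals of $\|Y_JP\|_2^2$ and $\|\Gamma_J^bP\|_2^2$ by $CL\eta+o(1)$ and $CL+o(1)$, where $J$ is the cell containing $E$.

We make three replacements in (19).

- By (13), replacing $\Gamma_E$ by $\Gamma^b_J$ costs $CL\eta^{1/2}+o(1)$.
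- By (16) with $\delta=L\hbar^{f-1}$, replacing $\Gamma_J^{b*}\Gamma_J^b$ by $X$ costs $o(1)$.
- Since $\|P(X-X_T)P\|\le2\delta T\|X\|$, replacing $X$ by $X_T$ costs $o(1)$ for fixed $T$.

By (18), the upper limit of the integral in (19) is therefore at most
$$CL\big(\eta^{1/2}+\|(1_\uparrow c)_T-\nu\|_{L^1(\Omega)}\big).$$
Letting $T\to\infty$ and then $\eta\to0$ proves (19).

**Résumé:** whatever the dynamics, the Gram matrix of the SOS states of neighbouring levels is asymptotically the matrix of the quantized crossing rate.

## 4 Application to quantum chaos

### 4.1 Quantization at one energy for arbitrary dynamics

Write $\#_tA$ for the dimension of the spectral subspace on which $|A|>t$, that is, the number of singular values above $t$. We use the standard inequalities
$$\#_{t+t'}(A+B)\le\#_tA+\#_{t'}B,\qquad\#_{tt'}(AB)\le\#_tA+\#_{t'}B,$$
together with $\#_tA\le\|A\|_1/t$ and $\#_tA\le\|A\|_2^2/t^2$.

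One more estimate is needed. For finitely many vectors $v_j$ and any $\rho,t>0$,
$$\int_{\mathbb R}\#_t\Big(\sum_{|E-E_j|>\rho}\frac{v_jv_j^*}{E-E_j}\Big)dE\le\frac Ct\sum_j\|v_j\|^2,\tag{20}$$
with an absolute constant $C$.

To see this, put $F(\zeta)=\sum_jv_jv_j^*/(E_j-\zeta)$ and $G=F(F+it)^{-1}$ for ${\rm Im}\,\zeta>0$. Since ${\rm Im}\,F\ge0$, the function $G$ is analytic. For $w=(F+it)v$,
$${\rm Re}\langle w,Gw\rangle=\|Fv\|^2+t\,{\rm Im}\langle v,Fv\rangle\ge\|Gw\|^2 .$$
At infinity, ${\rm tr}\,G=i\sum_j\|v_j\|^2/(t\zeta)+O(\zeta^{-2})$. Closing the contour upwards gives
$$\int\|G(E+i\rho)\|_2^2\,dE\le\int{\rm Re\,tr}\,G(E+i\rho)\,dE=\frac\pi t\sum_j\|v_j\|^2 .$$
If $\|Fv\|>t\|v\|$, then $\|Gw\|>\|w\|/2$. Hence $\#_tF\le4\|G\|_2^2$, and the bound (20) holds for $-{\rm Re}\,F(E+i\rho)$.

This operator has the kernel $x/(x^2+\rho^2)$, where $x=E-E_j$, in place of $x^{-1}1_{|x|>\rho}$. The difference of the two kernels has a finite $L^1$ norm which does not depend on $\rho$. Its contribution is bounded through $\#_tA\le\|A\|_1/t$, and (20) follows.

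**Theorem 1.** *Let $\hat\nu_L=P\hat\nu P$. With no assumption on the classical dynamics, there are isometries $U$ from the range of $P$ into $\mathcal L$, depending on $E$, $L$ and $\hbar$, with the following properties. For every $L$,*
$$\int_I\|\Gamma_EP-U\hat\nu_L^{1/2}\|_2^2\,dE\longrightarrow0 .\tag{21}$$
*For every $\kappa>0$,*
$$\lim_{L\to\infty}\limsup_{\hbar\to0}\int_I\#_{\kappa\hbar^{1-f}}\Big(\cot\frac\Theta2-2\hbar\,U\hat\nu_L^{1/2}\frac1{E-H}\hat\nu_L^{1/2}U^*\Big)dE=0 .\tag{22}$$

The integrand of (22) is an integer. So, outside a small set of energies, the two operators differ *in norm* by at most $\kappa\hbar^{1-f}$.

*Proof.* We first remove from (12) the levels with $|E-E_j|>L\hbar^f$. Inserting (13) splits their contribution into four terms.

For the term with two factors $\Gamma_J^b$, divide the levels into consecutive windows of length $\hbar$. By (16), its norm is at most
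$$C_\eta\hbar\sum_{0\le m\le3s/\hbar}\frac1{L\hbar^f+m\hbar}\le C_\eta\Big(\frac{\hbar^{1-f}}L+\log\frac1\hbar\Big).$$
Given $\eta$, choose $L$ large. For small $\hbar$, this term and the error in (12) then have total norm below $\kappa\hbar^{1-f}/2$.

Each of the other three terms is $2\hbar$ times the operator in (20), multiplied on both sides by contractions. Here $\rho=L\hbar^f$ and
$$v_j=\eta^{1/4}\Gamma_J^bu_j\oplus\eta^{-1/4}Y_Ju_j,\qquad E_j\in J^* .$$
Apply (20) in each cell with $t=\kappa\hbar^{-f}/12$, and sum over the cells using (14). The three terms contribute at most $C\eta^{1/2}/\kappa+o(1)$ to the integral. Since $\eta$ is arbitrary, (22) holds with the second operator replaced by
$$2\hbar\,(\Gamma_EP)(E-H)^{-1}(\Gamma_EP)^* .$$

Write $\Gamma_EP=U|\Gamma_EP|$, and extend $U$ to an isometry on the range of $P$. The Powers–Størmer inequality [17] states that $\|A^{1/2}-B^{1/2}\|_2^2\le\|A-B\|_1$ for $A,B\ge0$. It turns (19) into (21).

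It remains to replace $\Gamma_EP$ by $U\hat\nu_L^{1/2}$. After multiplication by $\hbar^{f-1}$, the error is a sum of two products, each containing the difference in (21). For that factor, $\int_I\#_t\,dE\to0$ for every $t>0$.

The other factors are among $\Gamma_EP$, $U\hat\nu_L^{1/2}$, their adjoints, and $2\hbar^f(E-H)^{-1}P$. By (3), (14) and (21), their integrals $\int_I\#_t\,dE$ have upper limits $O(L/t^2)$ or $O(1/t)$. The product inequality for $\#$, with $t$ large, completes the proof. ∎

### 4.2 Levels, eigenstates and evolution of ergodic systems

Suppose now that all energies in $I'$ are regular values of $H_c$, and that the flow is ergodic on almost all of these energy shells. Let $\Sigma(E)$ be the symplectic volume of the classical SOS, assumed positive on $I'$. Put $\omega(E)=\frac d{dE}{\rm vol}\{H_c\le E\}$. Free motion on any compact negatively curved manifold is an example, with any separating hypersurface.

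The mean return time, the Weyl number of open channels and the mean level spacing are
$$\tau=\frac\omega\Sigma,\qquad N=\frac{\Sigma}{(2\pi\hbar)^{f-1}},\qquad\Delta=\frac{(2\pi\hbar)^f}{\omega}.\tag{23}$$
The Heisenberg time is $2\pi\hbar/\Delta=N\tau$. We introduce the unfolded Hamiltonian, the unfolded eigenphase operator and the normalized SOS state map,
$$Z=\frac{E-H}\Delta,\qquad\Xi=\frac{N\Theta}{2\pi},\qquad W=\sqrt\tau\,\Gamma_E .$$
For $S>0$, let $P_S$ be the spectral projector on $|Z|\le S$.

**Theorem 2.** *Under these assumptions, the following hold as $\hbar\to0$.*

*(i) Levels. For every bounded interval $K$,*
$$\int_I\big|{\rm tr}\,1_K(\Xi)-{\rm tr}\,1_K(Z)\big|\,dE\longrightarrow0 .\tag{24}$$

*(ii) Eigenstates. For every $S$ and every continuous function $g$ of compact support,*
$$\int_I\|P_S(W^*W-1)P_S\|_1dE\longrightarrow0,\qquad\int_I\|g(\Xi)-Wg(Z)W^*\|_1dE\longrightarrow0 .\tag{25}$$

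*(iii) Evolution. For every $S$,*
$$\int_I\max_{|n|\le SN}\big\|\big(\mathcal T(E)^nW-We^{-in\tau(H-E)/\hbar}\big)P_S\big\|_2^2\,dE\longrightarrow0 .\tag{26}$$

By Weyl's law, $\int_I{\rm tr}\,1_K(Z)\,dE\to|I||K|$. The errors are therefore small compared with the number of levels involved, however the levels may cluster.

*Proof.* Ergodicity and the flux formula give $\nu=1/\tau(H_c)$ almost everywhere. Since $\tau$ is continuous, we may take $\hat\nu=P'/\tau(H)$. Then $\hat\nu_L=P/\tau(E)+o(1)$ in norm. So (19) gives the first part of (25), and (21) becomes
$$\int_I\|WP-U\|_2^2\,dE\longrightarrow0 .\tag{27}$$

Put $A=(\pi/N)\cot(\Theta/2)$ and $A_L=UZ^{-1}U^*$. Since $2\hbar/(\tau\Delta)=N/\pi$, equation (22) gives
$$\lim_{L\to\infty}\limsup_{\hbar\to0}\int_I\#_\kappa(A-A_L)\,dE=0\qquad\text{for every }\kappa>0 .$$
By the resolvent identity, the same holds for $(A\pm i)^{-1}-(A_L\pm i)^{-1}$. By the sum inequality for $\#$, it extends to polynomials in these resolvents. By the Stone–Weierstrass theorem, it then holds for $\phi(A)-\phi(A_L)$, for any $\phi$ continuous on $\mathbb R\cup\{\infty\}$.

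Let $g$ be supported in $[-S,S]$, and choose $\phi(a)=g(1/a)$ with $\phi(0)=0$. For large $L$ we have $\phi(A_L)=Ug(Z)U^*$. Also $\|\phi(A)-g(\Xi)\|\to0$, because $(N/\pi)\tan(\pi\xi/N)\to\xi$ uniformly for bounded $\xi$. The same limit therefore holds for
$$D_g=g(\Xi)-Ug(Z)U^* .$$

We have $\|D_g\|\le2\sup|g|$, and
$${\rm rank}\,D_g\le{\rm rank}\,P_S+\#_{1/(4S)}A_L+\#_{1/(4S)}(A-A_L).$$
For large $L$ and small $\hbar$, the integral of the right side is at most $CS+1$, with $C$ independent of $L$. Since
$$\|D_g\|_1\le\kappa\,{\rm rank}\,D_g+\|D_g\|\,\#_\kappa D_g,$$
we conclude that
$$\lim_{L\to\infty}\limsup_{\hbar\to0}\int_I\|D_g\|_1dE=0 .\tag{28}$$
By (27) and the Cauchy–Schwarz inequality, $U$ may be replaced by $WP$ in (28). The resulting expression does not depend on $L$, which proves (ii).

Taking the trace in (28) gives $\int_I|{\rm tr}\,g(\Xi)-{\rm tr}\,g(Z)|\,dE\to0$. Choose continuous functions $0\le g_-\le1_K\le g_+\le1$ that differ only within $\kappa$ of the ends of $K$. By (3), $\int_I{\rm tr}\,(g_+-g_-)(Z)\,dE\le C\kappa$. Letting $\kappa\to0$ proves (i).

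Finally, take a continuous compactly supported $g_0$ equal to $1$ on $[-S,S]$. Put $g_t(\xi)=e^{2\pi it\xi}g_0(\xi)$ for $|t|\le S$. This family is compact in the supremum norm and has a common support. A finite net and the rank bound show that (28) holds with $\sup_t\|D_{g_t}\|_1$ as integrand, and hence also with $\sup_t\|D_{g_t}\|_2^2$.

For $t=n/N$ we have $\mathcal T^ng_0(\Xi)=g_t(\Xi)$, and therefore
$$\mathcal T^nUP_S-Ue^{2\pi itZ}P_S=(D_{g_t}-\mathcal T^nD_{g_0})UP_S .$$
By (23), $2\pi tZ=-n\tau(H-E)/\hbar$. Using (27) once more proves (iii). ∎

The counts in (24) are integers, so they are *equal* outside a set of energies of vanishing measure. Apply this to the intervals of a fine partition of $[-S,S]$, and then refine the partition slowly. Outside such a set, the eigenphases $|\theta|\le2\pi S/N$ of the single operator $\mathcal T(E)$ correspond one to one to the levels within $S\Delta$ of $E$, with
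$$E_j=E-\frac{\hbar\,\theta_j}{\tau(E)}+o(\Delta).\tag{29}$$
By a diagonal argument, $S$ may also tend slowly to infinity.

The vectors $Wu_j$ in (25) and (26) may be replaced by $\sqrt\tau\,\Gamma_{E_j}u_j$, which are the exact fixed points of [1]. Indeed, (13) gives $\|(\Gamma_E-\Gamma_{E_j})u_j\|\le2\|Y_Ju_j\|$, and (14) applies with $\eta$ arbitrarily small.

### 4.3 Level statistics and mixed systems

Choose $E$ at random in $I$. For an ergodic system, compare the numbers of unfolded levels with the numbers of unfolded eigenphases in any fixed finite family of bounded intervals. By (24), the two joint distributions have total variation distance $o(1)$.

In particular, the gap distribution of the levels is asymptotically the probability that $\mathcal T(E)$ has no eigenphase in $(0,2\pi S/N)$. The levels have the local limit law of the Gaussian orthogonal ensemble if and only if the eigenphases near zero have the local limit law of the circular orthogonal ensemble. This establishes, near phase zero, the transfer of statistics proposed in [3, 6].

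For a mixed system, Theorem 1 holds as it stands. It becomes simpler if the eigenstates condense on invariant components strongly enough that $\nu$ is represented by a diagonal operator, $\hat\nu u_j=\nu_ju_j$. We do not prove this hypothesis, which is a form of the one behind Berry–Robnik theory [18]. Under it, (22) assigns to a level with $\nu_j>0$ the eigenphase $(E-E_j)/(\hbar\nu_j)$.

On an ergodic component with relative volume $\rho$ and relative SOS area $\mu$, the flux formula gives $\nu=\mu/(\rho\tau)$. Levels of density $\rho/\Delta$ then become eigenphases of density $\mu N/2\pi$. Under this hypothesis, the Berry–Robnik weights are volumes for the levels and areas for the eigenphases.

The normalization can be checked on the flat torus $(\mathbb R/2\pi\mathbb Z)^2$, cut along $y=0$ and $y=\pi$. An open channel has the exact eigenphase $2\pi k_n/\hbar$ modulo $2\pi$. Near a level this equals $\pi(E-E_j)/(\hbar k_n)$ to first order, in agreement with the crossing rate $\nu=|p_y|/\pi$.

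## 5 Summary and conclusions

We have strengthened the fixed point quantization of [1] to an operator relation between the Hamiltonian and one unitary QPM, valid on the scale of the mean level spacing for arbitrary classical dynamics. The only classical input is the crossing rate. For ergodic systems, a single diagonalization at a typical energy gives the nearby levels and their SOS states. On these states, iteration of the same QPM follows the true quantum evolution for any number of Heisenberg times.

The results have the following limits. They hold on average over the energy and give no rate of convergence. They concern the eigenphases near zero, and do not assert that the statistics are the same elsewhere on the unit circle. They also require smoothness, so hard walls and the discontinuous semiseparable oscillator of [1] are not covered.
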